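\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newenvironment{pf}[1][Proof]{\begin{trivlist}\item[]\textbf{#1.}}{\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bTm}{\mathbb{T}_{\rm m}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathbf{m}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for the convergence\\ of Galton-Watson pruning processes}
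\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Winkel obtained the scaling limits of Galton-Watson forests pruned at exponential times, either at edges or at branch points. We consider all pruning mechanisms that act independently and in the same way on different families, with arbitrary dependence within a family. We prove that the forest-valued processes converge in the Skorohod sense if and only if one real-valued process does, namely a sum of independent decreasing step functions. We also find all possible limits. They include prunings in which the infinite branch points of a L\'evy forest are eroded gradually. The criterion holds for the Gromov-Hausdorff and Gromov-Hausdorff-Prohorov topologies and, without Grey's condition, for the Gromov-vague topology. Supercritical forests, infinite means, fixed times of discontinuity and collapse in finite time are allowed.

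\emph{AMS 2020 subject classifications: Primary 60J80; Secondary 60F17, 60E07.}
\end{abstract}

\section{Introduction}

Suppose that every individual in a family tree, other than the progenitor, has a \emph{cut time} in $(0,\infty]$ at which it is deleted together with its descendants. The individuals still present at time $\theta$ form a subtree that decreases with $\theta$. For a Galton-Watson tree with offspring distribution $\xi$, we generate cut times from a \emph{pruning rule}. By this we mean a non-increasing right-continuous process $K=(K(\theta),\theta\ge0)$ in $\{0,1,2,\ldots\}$ with $K(0)\sim\xi$. Each individual takes an independent copy of $K$ and has $K(0)$ children, the $i$th of which has cut time $\inf\{\theta\colon K(\theta)<i\}$.

Two rules are classical. In \emph{pruning at edges}, due to Aldous and Pitman \cite{AP98}, children are cut at independent exponential times of a fixed rate. In \emph{pruning at branch points}, due to Abraham, Delmas and He \cite{ADH12}, a family of $k$ children is cut all at once, at a rate proportional to $k-1$. The purpose of this paper is to decide, for an arbitrary sequence of rules, whether there is a scaling limit, and to describe it.

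For each $n\ge1$, the data are
\begin{itemize}
\item an offspring distribution $\xi_n$ and a pruning rule $K_n$ with $K_n(0)\sim\xi_n$,
\item a distribution $\mu_n$ for the number of progenitors, and a scaling constant $\gamma_n>0$.
\end{itemize}
We represent each individual by an edge of length $1/\gamma_n$, over which we spread mass $1/(n\gamma_n)$ uniformly. The edge is attached to the top of the parent's edge or, for progenitors, to a common root $\rho$. Let $\fm_n$ be the resulting mass measure, let $\cF_n(\theta)$ be the rescaled forest present at time $\theta$, and put $\cX_n=(\cF_n(\theta),\theta\ge0)$. With independent copies $K_{n,i}$ of $K_n$, we also form
\begin{equation}\label{defS}
S_n(\theta)=\frac1n\sum_{i=1}^{\lfloor n\gamma_n\rfloor}\big(K_{n,i}(\theta)-1\big),\qquad\theta\ge0.
\end{equation}

Our assumptions only concern the unpruned forests. They involve a branching mechanism
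$$\psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}\big(e^{-ux}-1+ux1_{\{x<1\}}\big)\pi(dx),$$
where $\alpha\in\mathbb{R}$, $\beta\ge0$ and $\int(1\wedge x^2)\pi(dx)<\infty$. Let $e^{-\eta_n(l)}$ be the probability that a Galton-Watson tree with offspring distribution $\xi_n$ has at most $l$ non-empty generations.
\begin{enumerate}
\item[(H1)] We have $\gamma_n\to\infty$ and $\mu_n(n\,\cdot)\to\varrho\ne\delta_0$ weakly, and $S_n(0)$ converges in distribution to the law with Laplace transform $e^{\psi}$. Moreover, $\int_{0+}du/|\psi(u)|=\infty$ and $\psi'(\infty)=\infty$.
\item[(H2)] Grey's condition $\int^\infty du/\psi(u)<\infty$ holds, and $n\eta_n(\lfloor\gamma_nh\rfloor)\to\eta(h)$ for all $h>0$, where $\int_{\eta(h)}^\infty du/\psi(u)=h$.
\end{enumerate}
Grey's condition implies $\psi'(\infty)=\infty$. Thus (H1) and (H2) together are the hypotheses under which Duquesne and Winkel \cite{DuWi12} proved that $\cF_n(0)$ converges to a $(\psi;\varrho)$-L\'evy forest, in the Gromov-Hausdorff space $\bT$ of locally compact real trees. The result that we extend is the following.

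\begin{thm}[He and Winkel, Theorems 2 and 3 of \cite{HW}]\label{thmHW}
Assume {\rm(H1)} and {\rm(H2)}. For pruning at branch points at rates $(k-1)/n$, the processes $\cX_n$ converge in distribution in $\bD([0,\infty),\bT)$ to the Abraham-Delmas pruning process {\rm\cite{AD12}} of the L\'evy forest. For pruning at edges at rate $1/\gamma_n$, they converge to its Aldous-Pitman pruning process {\rm\cite{AP98b}}.
\end{thm}

He and Winkel also treat pruning at branch points at a constant rate. L\"ohr, Voisin and Winter \cite{LVW} studied prunings driven by a Poisson measure, in a topology on bi-measure trees. Berzunza Ojeda and Winter \cite{BW} proved convergence in that topology for conditioned trees in stable domains of attraction. More general prunings of L\'evy trees were constructed by Abraham, Delmas and Voisin \cite{ADV} and by Bi and He \cite{BH}, who proposed looking for a discrete counterpart. In these constructions a branch point is either kept or cut as a whole. Sufficient conditions for the convergence of nested population sizes, rather than trees, are in \cite{HM}. For unpruned (sub)critical forests, Duquesne and Winkel \cite{DuWi26} recently removed Grey's condition, and showed that Gromov-Prohorov convergence holds exactly in the unbounded variation case, which is our condition $\psi'(\infty)=\infty$. See \cite{Glu} for work towards the supercritical case.

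The limits will be parametrised as follows.

\begin{defn}[Characteristics]\rm
\emph{Characteristics} for $\psi$ consist of a time $\theta_*\in(0,\infty]$, a measure $A$ on $(0,\theta_*)$, and a measure $\Pi$ on non-increasing cadlag paths $z\colon[0,\theta_*)\to[0,\infty)$ with $z(0)>0$, such that $\Pi(z(0)\in\cdot)=\pi$ and
$$M(\theta):=A((0,\theta])+\int e^{-z(0)}\big(z(0)-z(\theta)\big)\Pi(dz)<\infty\qquad\mbox{for all }\theta<\theta_*.$$
We set $M(\theta)=\infty$ for $\theta\ge\theta_*$.
\end{defn}
Their discrete analogues are
$$\Pi_n=n\gamma_n\bP(K_n/n\in\cdot)\qquad\mbox{and}\qquad M_n(\theta)=\gamma_n\bE\big[e^{-K_n(0)/n}\big(K_n(0)-K_n(\theta)\big)\big].$$
Equipped with the restriction of $\fm_n$, the forest $\cF_n(\theta)$ also belongs to the Gromov-Hausdorff-Prohorov space $\bTm$ and to the Gromov-vague space $\bX$, see Section \ref{secspaces}. All spaces $\bD$ of cadlag paths carry Skorohod's $J_1$-topology. Here is our main result.

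\begin{thm}[Invariance principle for arbitrary pruning rules]\label{main}
Assume {\rm(H1)}. For any pruning rules $K_n$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $S_n$ converges in distribution in $\bD([0,\infty),[-\infty,\infty))$.
\item[\rm(b)] $\cX_n$ converges in distribution in $\bD([0,\infty),\bX)$.
\item[\rm(c)] There are characteristics $(\theta_*,A,\Pi)$ such that $e^{-M_n}\to e^{-M}$ in $\bD([0,\infty),[0,1])$ and, for each $\eps>0$ with $\pi(\{\eps\})=0$,
$$\Pi_n(\,\cdot\,;z(0)>\eps)\to\Pi(\,\cdot\,;z(0)>\eps)\qquad\mbox{weakly on }\bD([0,\theta_*),[0,\infty)).$$
\end{enumerate}
If {\rm(H2)} holds as well, they are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(d)] $\cX_n$ converges in distribution in $\bD([0,\infty),\bT)$.
\item[\rm(e)] $\cX_n$ converges in distribution in $\bD([0,\infty),\bTm)$.
\end{enumerate}
\end{thm}

A L\'evy forest has a length measure $\ell$, and each of its infinite branch points has a \emph{width}, which is a renormalised number of children. We recall this in Section \ref{seclimits}.

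\begin{thm}[Classification of the limits]\label{class}
Assume {\rm(H1)}, and also {\rm(H2)} in statements about {\rm(d)} and {\rm(e)}.
\begin{enumerate}
\item[\rm(i)] Given $\psi$ and $\varrho$, each of the limit laws in Theorem \ref{main} determines the characteristics and is determined by them.
\item[\rm(ii)] Given $(\xi_n,\mu_n,\gamma_n)_{n\ge1}$ and any characteristics for $\psi$, there are rules $K_n$ for which {\rm(c)} holds with these characteristics.
\item[\rm(iii)] The limit in {\rm(d)} is obtained from a $(\psi;\varrho)$-L\'evy forest by the following operations, which are independent given the forest.
\begin{itemize}
\item For each point $(t,v)$ of a Poisson measure with intensity $A(dt)\ell(dv)$, everything strictly above $v$ is removed at time $t$.
\item Each branch point $v\ne\rho$ of width $x>0$ draws a path $z$ from $\Pi(\,\cdot\mid z(0)=x)$. Given $z$, the subtrees above $v$ are removed at independent times with survival function $z(\cdot)/x$.
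\item From time $\theta_*$ onwards, only the root remains.
\end{itemize}
\end{enumerate}
\end{thm}

The convergence of $S_n(0)$ is Grimvall's condition \cite{Gri74} for the convergence of population sizes. Theorem \ref{main} says that its functional version in $\theta$ is exactly what is needed for the whole pruning process. Theorem \ref{thmHW} follows by a short calculation, and gains the convergence of mass measures and a version without Grey's condition.

As in \cite{HW}, we approximate by subforests that stay discrete in the limit. Instead of erasing leaves, we use the subforests spanned by Poisson samples, which go back to \cite{DuLG02,DuWi07} and were combined with pruning in \cite{ADH15}. They carry the mass measure and do not need Grey's condition. There are two further ingredients. First, tightness of $S_n$ and tightness of $\cX_n$ have the same obstruction away from time $0$, namely pairs of cut times that are close but not equal. Second, the limit is only observed through isometry classes, so the characteristics must be recovered without knowing how the trees are nested. We recover them from the joint laws of the total masses, or of the heights.

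Section \ref{secprel} contains topological preliminaries, and Section \ref{secest} contains estimates that hold for all rules. Section \ref{secconv} shows that (c) is sufficient. Section \ref{secproofs} completes the proofs of the two theorems, and Section \ref{secappl} applies them.

\section{Preliminaries on topologies}\label{secprel}

\subsection{Three spaces of trees}\label{secspaces}

In a rooted metric space, $|v|$ is the distance of $v$ from the root and $B_r=\{v\colon|v|\le r\}$. Let $\bT$ be the space of isometry classes of complete locally compact rooted real trees, and $\bTm$ the corresponding space of trees with a boundedly finite measure. Let $\bX$ be the space of rooted complete separable metric spaces with a boundedly finite measure, up to root- and measure-preserving isometry of the supports with the roots added. On each of these spaces we use the metric
\begin{equation}\label{metric}
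d(T,T')=\int_0^\infty e^{-r}\big(1\wedge d_c(T\cap B_r,T'\cap B_r)\big)dr,
\end{equation}
where $d_c$ is the rooted Gromov-Hausdorff, Gromov-Hausdorff-Prohorov or Gromov-Prohorov distance, respectively. The three spaces are complete and separable. See \cite{ADHo} for $\bTm$, whose closed subspace of trees with zero measure is $\bT$, and \cite[Proposition 4.8]{ALW} for $\bX$. The topology on $\bT$ is the one used in \cite{HW}.

The natural maps from $\bTm$ to $\bT$ and $\bX$ are continuous. So is the height $\Gamma\colon\bT\to[0,\infty]$, and so is the integral of
$$\phi_r(v)=1\wedge(r+1-|v|)^+$$
against the measure, as a function on $\bX$.

The next lemma shows that a macroscopic cut is visible in the isometry class.

\begin{lm}\label{packing}
Let $T'\subset T$ be non-empty compact metric spaces, and let $P(s)$ be the largest number of points of $T$ with mutual distances at least $s$. If some point of $T$ has distance at least $c>0$ from $T'$, then the Gromov-Hausdorff distance between $T$ and $T'$ is at least $c/(4P(c/2))$.
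\end{lm}
\begin{pf}
Define $P'$ likewise for $T'$. Then $P(s)\ge P'(s)+1$ for $s\le c$. If the distance is less than $\eps$, then also $P'(s)\ge P(s+2\eps)$. Iterating $P(s)\ge P(s+2\eps)+1$ from $s=c/2$ gives $P(c/2)\ge c/(4\eps)$.
\end{pf}

\subsection{Tightness criteria for Skorohod's topology}

For a cadlag path $X$ in a complete separable metric space, let
$$w(X,\delta,\theta)=\sup\big\{d(X(s),X(t))\wedge d(X(t),X(u))\colon 0\le s\le t\le u\le\theta,\ u-s\le\delta\big\}.$$
Suppose that $X_n(\theta)$, $n\ge1$, is tight for each $\theta$ in a dense set. Then the processes $X_n$ are tight if and only if, for all $\eps,\theta>0$,
\begin{equation}\label{tight}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\bP\Big(\sup_{t\le\delta}d(X_n(0),X_n(t))+w(X_n,\delta,\theta)>\eps\Big)=0.
\end{equation}
This is \cite[Corollary 3.7.4]{EK86} combined with the comparison of the moduli $w'$ and $w''$ in \cite[Section 12]{Bil}, which only uses the triangle inequality.

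For monotone paths, $w$ can be expressed through the sets
$$\Delta_\delta^\theta=\{(s,t)\colon0<s<t\le\theta,\ t-s\le\delta\}.$$
The following is a quantitative relative of \cite[Theorem VI.2.15]{JaS}.

\begin{lm}\label{pairs}
Let $W$ be a finite measure on $(0,\theta]$ and $F(t)=W((0,t])$. Then
$$w(F,\delta,\theta)^2\le W^{\otimes2}(\Delta_\delta^\theta)\le4F(\theta)\,w(F,2\delta,\theta).$$
\end{lm}
\begin{pf}
The first inequality holds because $(s,t]\times(t,u]\subset\Delta_\delta^\theta$ whenever $u\le\theta$ and $u-s\le\delta$.

For the second, write $w=w(F,2\delta,\theta)$ and let $J=(a,b]\subset(0,\theta]$ have length at most $2\delta$. If $W(J)>w$, put $p=\inf\{t\colon W((a,t])>w\}$. Then $W((a,p))\le w$. For $p<t\le b$ we have $W((a,t])>w$, hence $W((t,b])\le w$, and so $W((p,b])\le w$. Thus in all cases $J$ has mass at most $2w$ outside a single point, and the pairs $s<t$ in $J$ have mass at most $2wW(J)$. Now sum over $J=(i\delta,(i+2)\delta]\cap(0,\theta]$, $i\ge0$.
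\end{pf}

\section{Estimates for general pruning processes}\label{secest}

From now on (H1) is in force, and (H2) is assumed whenever $\cX_n$ is viewed in $\bT$ or $\bTm$. All statements remain valid along subsequences. The rules in this section are arbitrary.

\subsection{The real-valued processes}

Let $g_n$ be the generating function of $\xi_n$ and
$$\psi_n(u)=n\gamma_n\big(g_n(1-u/n)-1+u/n\big),\qquad0\le u\le n.$$
The convergence criterion for triangular arrays \cite[Chapter 15]{Kal} shows that
\begin{equation}\label{pin}
\Pi_n(z(0)\in\cdot)\to\pi\quad\mbox{weakly on }(\eps,\infty),\qquad\mbox{if }\eps>0\mbox{ and }\pi(\{\eps\})=0.
\end{equation}
As the summands of $S_n(0)$ are bounded below, it also shows that the convex functions $a\mapsto n\gamma_n(\bE e^{-a(K_n(0)-1)/n}-1)=e^{a/n}\psi_n(n(1-e^{-a/n}))$ converge to $\psi$. Since $(-1)^k\psi_n^{(k)}$ is convex for every $k\ge0$, we get by induction that
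\begin{equation}\label{psin}
\psi_n^{(k)}\to\psi^{(k)}\quad\mbox{locally uniformly on }(0,\infty),\qquad k\ge0;
\end{equation}
compare \cite[Section 5.1]{HW}. The generating function of $\mu_n$ satisfies
\begin{equation}\label{mun}
g_{\mu_n}(e^{-u/n})\to\cL(u):=\int e^{-ux}\varrho(dx)\quad\mbox{locally uniformly on }[0,\infty),
\end{equation}
and $\cL$ is strictly decreasing.

For a non-increasing cadlag path $z\ge0$, let $\hat z$ be the measure on $(0,\infty]$ with $\hat z((\theta,\infty])=z(\theta)$. For $z=K_n/n$, it puts mass $1/n$ at the cut time of each child. We identify $M_n$ and $M$ with the measures of which they are the distribution functions. Then, on $(0,\infty)$ and $(0,\infty)^2$ respectively,
$$M_n=\int e^{-z(0)}\,\hat z\;\Pi_n(dz),\qquad\mbox{and we put}\qquad N_n=\int e^{-z(0)}\,\hat z^{\otimes2}\,\Pi_n(dz).$$
With $z_i=K_{n,i}/n$, $i\le n\gamma_n$, let $W_n=\sum_i\hat z_i$ and $\widetilde W_n=\sum_ie^{-z_i(0)}\hat z_i$ on $(0,\infty)$. Then
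\begin{equation}\label{W}
S_n(\theta)=S_n(0)-W_n((0,\theta]),\qquad\widetilde W_n\le W_n\le Z_n\widetilde W_n,\qquad\bE\widetilde W_n=\frac{\lfloor n\gamma_n\rfloor}{n\gamma_n}M_n,
\end{equation}
where $Z_n=\max_ie^{z_i(0)}$ is tight by (\ref{pin}). In particular, $S_n(t_n)$ is tight in $\mathbb{R}$ if $M_n(t_n)$ is bounded. For lower bounds we use the elementary inequality
\begin{equation}\label{lower}
\bE e^{-V}\le e^{-\bE V/2}\qquad\mbox{if $V$ is a sum of independent $[0,1]$-valued variables.}
\end{equation}
It applies to $\widetilde W_n(J)$ and to $\sum_ie^{-z_i(0)}\hat z_i^{\otimes2}(\Delta)$, for any Borel sets $J$ and $\Delta$.

\subsection{Sampled forests}\label{secsample}

Let $\lambda>\lambda_0:=\max(\psi(1),0)$, and let $q>1$ be the positive solution of $\psi(q)=\lambda$. Take a Poisson sample on $\cF_n(0)$ with intensity $\lambda\fm_n$. Call an individual \emph{retained} if its edge, or that of a descendant, contains a sample point. Let $\cF_n^\lambda(\theta)$ consist of the root and the retained edges of $\cF_n(\theta)$, with mass $1/\lambda$ at each sample point. Write $\cX_n^\lambda$ for this process.

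Let $q_n/n$ be the probability that a given individual is retained. Then $1-q_n/n=e^{-\lambda/(n\gamma_n)}g_n(1-q_n/n)$, so $q_n$ is a zero of
$$u\mapsto\psi_n(u)-n\gamma_n\big(e^{\lambda/(n\gamma_n)}-1\big)(1-u/n).$$
This function is convex, is negative at $0$, and converges to $\psi-\lambda$. Hence $q_n\to q$.

By the branching property, the retained individuals form a Galton-Watson forest whose families, together with their cut times, are independent and identically distributed. List the retained children of an individual in uniform random order. For $k\ge1$, a retained individual has exactly $k$ retained children, with cut times in $dt_1\cdots dt_k$, with probability $R_{n,k}(dt_1\cdots dt_k)/\gamma_n$, where
\begin{equation}\label{Rn}
R_{n,k}=\frac{q_n^{k-1}}{k!}\int(1-q_n/n)^{nz(0)-k}\,\hat z^{(k)}\,\Pi_n(dz).
\end{equation}
Here $\hat z^{(k)}$ is $\hat z^{\otimes k}$ without the $k$-tuples in which a child is repeated. The omitted mass is at most $k^2z(0)^{k-1}/n$. The total masses are
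\begin{equation}\label{total}
|R_{n,1}|=\gamma_n-\psi_n'(q_n),\qquad|R_{n,k}|=\frac{q_n^{k-1}}{k!}|\psi_n^{(k)}(q_n)|,\quad k\ge2.
\end{equation}
A retained individual has no retained child with probability
$$\frac n{q_n}\big(1-e^{-\lambda/(n\gamma_n)}\big)g_n(1-q_n/n)\sim\frac\lambda{q\gamma_n}.$$
The probability that it carries a sample point and also has a second sample point or a retained child is $O(1/(n\gamma_n))$.

Let $\cF^\lambda$ be the following forest. Given $x\sim\varrho$, a Poisson number of lines with mean $xq$ start from the root. Each line ends in a leaf of mass $1/\lambda$ at rate $\lambda/q$, and splits into $k\ge2$ lines at rate $q^{k-1}|\psi^{(k)}(q)|/k!$. By Taylor expansion at $q$, these rates add up to $\psi'(q)$, and the offspring generating function is $f(s)=s+\psi((1-s)q)/(q\psi'(q))$. By (H1) we have $\int^{1-}ds/|f(s)-s|=\infty$, which is the condition for non-explosion \cite[Chapter III]{AN}.

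The unbranched stretches of $\cF_n^\lambda(0)$ have geometric numbers of edges. By (\ref{psin}) and (\ref{total}), the length of a stretch and the number of stretches following it converge jointly in distribution to their analogues in $\cF^\lambda$. The number of retained progenitors converges by (\ref{mun}). We can therefore couple the forests stretch by stretch. For fixed $r$, only finitely many stretches of $\cF^\lambda$ meet $B_r$. So, with probability tending to one, the forests have the same shape in $B_r$, their lengths are close, and the sample points are in bijection with the leaves.

In particular, let $G_n(r,L)$ be the event that $B_r$ meets at most $L$ stretches and at most $L\gamma_n$ retained edges, none of which has more than $L$ retained children. Then
\begin{equation}\label{G}
\lim_{L\to\infty}\liminf_{n\to\infty}\bP(G_n(r,L))=1.
\end{equation}
The number of sample points in $B_r$ is tight, and therefore so is $\fm_n(B_r)$.

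\begin{lm}\label{compare}
Fix $\lambda,r,L$ and $\eps>0$. There is $C<\infty$ such that the following hold for all large $n$ and all Borel sets $J\subset(0,\infty)$ and $\Delta\subset\{(s,t)\colon0<s<t<\infty\}$.
\begin{enumerate}
\item[\rm(i)] $R_{n,1}(J)\le CM_n(J)$, $\ M_n(J)\le CR_{n,1}(J)+\eps$, and $N_n(\Delta)\le CR_{n,2}(\Delta)+\eps$.
\item[\rm(ii)] The probability that $G_n(r,L)$ occurs and some retained edge meeting $B_r$ has its cut time in $J$ is at most $CM_n(J)$.
\item[\rm(iii)] The probability that $G_n(r,L)$ occurs and two such edges have their pair of cut times in $\Delta$ is at most $C(M_n^{\otimes2}+N_n)(\Delta)$.
\end{enumerate}
\end{lm}
\begin{pf}
As $q>1$, we have $(1+x)^k(1-q_n/n)^{nx-k}\le C_ke^{-x}$ for large $n$. So, on finite times, the one- and two-dimensional marginals of $R_{n,k}$ are bounded by multiples of $M_n$ and $N_n$, respectively.

Conversely, by (\ref{pin}) there is $x_0$ such that the paths with $z(0)>x_0$ contribute at most $\eps$ to $M_n$ and $N_n$. On $\{z(0)\le x_0\}$ the weight in (\ref{Rn}) is bounded below, and $\hat z^{(2)}=\hat z^{\otimes2}$ on $\Delta$. This proves (i).

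List the retained individuals generation by generation, so that their families are read from an i.i.d.\ sequence. A union bound over its first $L\gamma_n$ terms, restricted to families of size at most $L$, gives (ii). It also gives the bound $CN_n(\Delta)$ for pairs of siblings. A union bound over pairs of distinct terms gives $CM_n^{\otimes2}(\Delta)$ for all other pairs.
\end{pf}

\subsection{Uniform approximation}

\begin{prop}\label{approx}
In each of the three spaces,
$$\lim_{\lambda\to\infty}\limsup_{n\to\infty}\bE\sup_{\theta\ge0}d\big(\cF_n(\theta),\cF_n^\lambda(\theta)\big)=0.$$
\end{prop}
\begin{pf}
By (\ref{metric}) and dominated convergence, it suffices to control the Prohorov and Hausdorff distances within a fixed ball $B_r$, in probability. Fix $\eps>0$ and let $l=\lfloor\eps\gamma_n\rfloor$. Let $U$ consist of the first $\lfloor Ln\gamma_n\rfloor$ individuals of $\cF_n(0)$, listed generation by generation. As $\fm_n(B_{r+1})$ is tight, we may choose $L$ large and work on the event that $U$ contains all edges meeting $B_r$. Whether an individual belongs to $U$ is independent of its own subtree and of the sample on it.

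Consider the number of $l$th-generation descendants of an individual, on the event that this individual is not retained. Decompose along the line of descent, off which no individual may be retained. This bounds the expectation by
\begin{equation}\label{decay}
g_n'(1-q_n/n)^l=\big(1-\psi_n'(q_n)/\gamma_n\big)^l\longrightarrow e^{-\eps\psi'(q)}.
\end{equation}
The limit tends to $0$ as $\lambda\to\infty$, because $\psi'(\infty)=\infty$.

\emph{Hausdorff distance.} Assume (H2). Count the pairs consisting of a non-retained individual in $U$ and an $l$th-generation descendant that has at least $l$ further generations of descendants. By the same decomposition, the expected number of pairs is at most $Ln\gamma_n\,g_n'(1-q_n/n)^l\eta_n(l)$. If a point of $B_r$ has distance more than $4\eps$ from $\cF_n^\lambda(0)$, there are at least $l$ pairs. This event therefore has probability at most
$$L\eps^{-1}\eta(\eps)e^{-\eps\psi'(q)}+o(1).$$
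For a point of $\cF_n(\theta)\cap B_r$, the nearest point of $\cF_n^\lambda(0)$ is an ancestor, and so lies in $\cF_n^\lambda(\theta)\cap B_r$. The estimate is thus uniform in $\theta$.

\emph{Prohorov distance.} Take an auxiliary sample of intensity $\lambda'\fm_n$. Let $C_0$ be the set of points of $B_r$ at distance more than $2\eps$ from $\cF_n^{\lambda'}(0)$. Each such point lies on an $l$th-generation descendant of a non-retained member of $U$. By (\ref{decay}) we can fix $\lambda'$ so that $\fm_n(C_0)\le\eps$ with probability as close to one as we wish, for large $n$. By (\ref{G}), $B_r\setminus C_0$ can be partitioned into a tight number of sets $C_1,C_2,\ldots$ of diameter at most $6\eps$.

Condition on all this and on the cut times, and take an independent sample of intensity $\lambda\fm_n$. The sets $C_i\cap\cF_n(\theta)$ are nested in $\theta$. Their sample counts are therefore distributed as a Poisson process of rate $\lambda$ evaluated at their masses. Let $E_i$ be the supremum over $\theta$ of the absolute difference between the count divided by $\lambda$ and the mass. Doob's inequality bounds the conditional mean of $E_i$ by $2(\fm_n(B_r)/\lambda)^{1/2}$. For every $\theta$, the Prohorov distance is at most $6\eps+\fm_n(C_0)+\sum_{i\ge0}E_i$. Now let $\lambda\to\infty$.
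\end{pf}

To treat all cases together, we write $X_n$ for either $e^{S_n}$ or $\cX_n$. We write $\partial$ for the state $0$ in the first case and for the massless tree $\{\rho\}$ in the second. Statement (a) means that $e^{S_n}$ converges in $\bD([0,\infty),[0,\infty))$.

\begin{lm}\label{extremes}
For each $\eps>0$ there is $c>0$ such that, for $n\ge1/c$ and $0\le s\le t<\infty$,
\begin{enumerate}
\item[\rm(i)] if $M_n((s,t))\le c$, then $\bP\big(\sup_{s\le u<t}d(X_n(s),X_n(u))>\eps\big)\le\eps$;
\item[\rm(ii)] if $M_n(t)\ge1/c$, then $\bP\big(\sup_{u\ge t}d(X_n(u),\partial)>\eps\big)\le\eps$.
\end{enumerate}
\end{lm}
\begin{pf}
It suffices to show that the suprema tend to $0$ in probability along any subsequence with $M_n((s_n,t_n))\to0$, respectively $M_n(t_n)\to\infty$. For $e^{S_n}$ this follows from (\ref{W}) and (\ref{lower}). For the forests, Proposition \ref{approx} allows us to consider $\cX_n^\lambda$ instead. Then (i) follows from (\ref{G}) and Lemma \ref{compare}(ii).

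In (ii), Lemma \ref{compare}(i) gives $R_{n,1}((0,t_n])\to\infty$, whereas $\psi_n'(q_n)$ is bounded. So, with probability tending to one, the first stretch of each retained progenitor is cut by time $t_n$, at a height tending to $0$ and below any sample point. The number of these progenitors is tight, and (ii) follows.
\end{pf}

\section{Convergence of pruning processes with convergent characteristics}\label{secconv}

\begin{prop}\label{suff}
Condition {\rm(c)} implies {\rm(a)} and {\rm(b)}, and under {\rm(H2)} also {\rm(d)} and {\rm(e)}. The limit laws depend only on $\psi$, $\varrho$ and the characteristics.
\end{prop}

The proof occupies this section, in which we assume (c). Let $D$ be the set of continuity points of $M$ in $[0,\theta_*)$. It contains $0$. For $\theta\in D$ we have $M_n\to M$ weakly on $[0,\theta]$, and $\Pi$-almost every path is continuous at $\theta$.

\subsection{Finite-dimensional convergence}

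For $\theta>\theta_*$, Lemma \ref{extremes}(ii) gives $X_n(\theta)\to\partial$ in probability. So we only consider times $0=\theta_1<\cdots<\theta_p=\theta$ in $D$.

\begin{lm}\label{integrals}
Let $F_n(z)$ and $F(z)$ be bounded in absolute value by $C\min\{1,z(0)(z(0)-z(\theta))\}$. Suppose that $F$ is $\Pi$-a.e.\ continuous, and that for each $L$ we have $F_n-F\to0$ uniformly on the possible paths $z$ of $K_n/n$ with $z(0)\le L$. Then $\int F_n\,d\Pi_n\to\int F\,d\Pi$.
\end{lm}
\begin{pf}
The integrals over $\{z(0)>\eps\}$ converge by (c) and (\ref{pin}). Those over $\{z(0)\le\eps\}$ are bounded by $C\eps e^\eps M_n(\theta)$ and $C\eps e^\eps M(\theta)$.
\end{pf}

\emph{The real-valued processes.} For $\fa\in[0,\infty)^p$, write $a=\sum_ja_j$ and define $\Psi_n(\fa)$ by
\begin{equation}\label{Psin}
\bE\exp\Big(-\frac1n\sum_ja_jK_n(\theta_j)\Big)=e^{-a/n}\Big(1+\frac{\Psi_n(\fa)}{n\gamma_n}\Big).
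\end{equation}
Then
$$e^{-a/n}\Psi_n(\fa)=\psi_n\big(n(1-e^{-a/n})\big)+\sum_ja_jM_n(\theta_j)+\int F\,d\Pi_n,$$
where
$$F(z)=e^{-\sum_ja_jz(\theta_j)}-e^{-az(0)}-e^{-z(0)}\sum_ja_j\big(z(0)-z(\theta_j)\big).$$
By the mean value theorem, $F$ satisfies the bound in Lemma \ref{integrals}, locally uniformly in $\fa$. Hence, whenever $\fa_n\to\fa\ne0$,
\begin{equation}\label{Psi}
\Psi_n(\fa_n)\to\Psi(\fa):=\psi(a)+\sum_ja_jA((0,\theta_j])+\int\big(e^{-\sum_ja_jz(\theta_j)}-e^{-az(0)}\big)\Pi(dz).
\end{equation}
The vectors $(S_n(\theta_j))_{j\le p}$ are tight. Their Laplace transforms $(1+\Psi_n/(n\gamma_n))^{\lfloor n\gamma_n\rfloor}$ converge to $e^\Psi$ on $(0,\infty)^p$. So they converge in distribution. By (\ref{Psi}), the limit is infinitely divisible, and its L\'evy measure is the image of $\Pi$ under $z\mapsto(z(\theta_j))_{j\le p}$.

\medskip
\emph{The forests.} Replace all cut times exceeding $\theta$ by $\infty$, and modify $\hat z$ and $R_{n,k}$ accordingly. Times now lie in the compact set $I=[0,\theta]\cup\{\infty\}$. Define $R_1$ on $[0,\theta]$, and $R_k$ on $I^k$ for $k\ge2$, by
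\begin{equation}\label{R}
R_k=\frac{q^{k-1}}{k!}\int e^{-qz(0)}\,\hat z^{\otimes k}\,\Pi(dz)+1_{\{k=1\}}A+1_{\{k=2\}}\beta q\,\delta_{(\infty,\infty)}.
\end{equation}
We claim that $R_{n,k}\to R_k$ weakly on these sets. For $k=1$ and $f$ continuous on $[0,\theta]$,
$$R_{n,1}(f)=M_n(f)+\int\big((1-q_n/n)^{nz(0)-1}-e^{-z(0)}\big)\hat z(f)\,\Pi_n(dz),$$
and Lemma \ref{integrals} applies to the last term. For $k\ge2$, the total masses converge by (\ref{psin}) and (\ref{total}), since $|\psi^{(k)}(q)|=2\beta1_{\{k=2\}}+\int x^ke^{-qx}\pi(dx)$. We may therefore assume that the continuous test function $f$ vanishes at $(\infty,\ldots,\infty)$. Then
$$|\hat z^{(k)}(f)|\le k\|f\|_\infty z(0)^{k-1}\big(z(0)-z(\theta)\big),$$
and Lemma \ref{integrals} applies to (\ref{Rn}). This proves the claim.

Now prune $\cF^\lambda$ as follows. Place cuts on its lines according to a Poisson measure with intensity $R_1(dt)\ell(dv)$. Independently at each branch point with $k$ children, give the $k$ subtrees cut times whose joint law is proportional to $R_k$. These prescriptions are consistent as $\theta$ varies, and they define a process $(\cF^\lambda(t),t<\theta_*)$.

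Repeat the coupling of Section \ref{secsample}, now also ending a stretch when the only retained child has a finite cut time. There are finitely many cuts in $B_r$, and their positions and times converge. Almost surely no limiting cut time equals any $\theta_j$. Hence
$$(\cF_n^\lambda(\theta_j))_{j\le p}\longrightarrow(\cF^\lambda(\theta_j))_{j\le p}\qquad\mbox{in distribution in }\bTm^p.$$
By Proposition \ref{approx}, the laws on the right are Cauchy as $\lambda\to\infty$, for the Prohorov metric over the space of trees under consideration. By completeness they converge. By Proposition \ref{approx} again, in distribution,
\begin{equation}\label{fdd}
\lim_{n\to\infty}(\cF_n(\theta_j))_{j\le p}=\lim_{\lambda\to\infty}(\cF^\lambda(\theta_j))_{j\le p}.
\end{equation}

\subsection{Tightness}

We verify (\ref{tight}). Its first term is controlled by Lemma \ref{extremes}(i), since $M(0+)=0$. For the second, first let $\theta\in D$. We claim that
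\begin{equation}\label{noties}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\,(M_n^{\otimes2}+N_n)(\Delta_\delta^\theta)=0.
\end{equation}
For $M_n^{\otimes2}$, this follows from Lemma \ref{pairs}, because $e^{-M_n}$ converges in the Skorohod sense and $M_n(\theta)$ is bounded. For $N_n$, the same lemma gives
$$N_n(\Delta_\delta^\theta)\le\eps M_n(\theta)+4\int_{\{z(0)>\eps\}}z(0)e^{-z(0)}w(z,2\delta,\theta)\,\Pi_n(dz).$$
The integrand is bounded and the restricted measures converge weakly. So the integral vanishes as $n\to\infty$ and then $\delta\downarrow0$, which proves (\ref{noties}).

By Lemma \ref{pairs} and (\ref{W}),
$$w(S_n,\delta,\theta)^2\le Z_n^2\,\widetilde W_n^{\otimes2}(\Delta_\delta^\theta)\qquad\mbox{and}\qquad\bE\widetilde W_n^{\otimes2}\le M_n^{\otimes2}+N_n.$$
As $S_n\le S_n(0)$, this gives (\ref{tight}) for $e^{S_n}$ and this $\theta$.

If no two retained edges meeting $B_r$ have their pair of cut times in $\Delta_\delta^\theta$, then $\cF_n^\lambda(\cdot)\cap B_r$ changes at most once in any subinterval of $[0,\theta]$ of length $\delta$. In that case $w(\cX_n^\lambda,\delta,\theta)\le e^{-r}$. So (\ref{G}), Lemma \ref{compare}(iii), (\ref{noties}) and Proposition \ref{approx} give (\ref{tight}) for $\cX_n$ and this $\theta$.

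It remains to pass the time $\theta_*$ when it is finite. Fix $\eps>0$ and take $c$ from Lemma \ref{extremes}.
\begin{itemize}
\item If $M(\theta_*-)=\infty$, choose $s\in D$ with $M(s)>1/c$, and put $t_n=s$.
\item Otherwise $e^{-M}$ jumps at $\theta_*$. Skorohod convergence provides $t_n\to\theta_*$ with $M_n(t_n-)\to M(\theta_*-)$ and $M_n(t_n)\to\infty$. Choose $s\in D$ with $M((s,\theta_*))<c$.
\end{itemize}
In both cases, for large $n$ and with probability at least $1-2\eps$, the oscillation of $X_n$ is at most $2\eps$ on each of $[s,t_n)$ and $[t_n,\infty)$. Take $\theta\in D$ with $\theta>s$. On this event, for $\delta<\theta-s$ and all $\theta'<\infty$,
$$w(X_n,\delta,\theta')\le\max\{2\eps,w(X_n,\delta,\theta)\}.$$
This proves tightness, and with it Proposition \ref{suff}.\hspace*{\fill}$\square$

\section{Proofs of Theorems \ref{main} and \ref{class}}\label{secproofs}

\subsection{Tightness implies compactness of the characteristics}

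\begin{prop}\label{compact}
Suppose that $e^{S_n}$ is tight, or that $\cX_n$ is tight for one of the three topologies. Then every subsequence has a further subsequence along which {\rm(c)} holds.
\end{prop}
\begin{pf}
We first show that none of the following can hold along a subsequence, for any $c>0$, $\theta<\infty$ and $\delta_n\to0$.
\begin{enumerate}
\item[(F0)] $M_n(\delta_n)\ge c$.
\item[(F1)] There are $s_n<t_n<u_n\le\theta$ with $u_n-s_n\le\delta_n$, $M_n(t_n)\le1/c$, $M_n((s_n,t_n])\ge c$ and $M_n((t_n,u_n])\ge c$.
\item[(F2)] $M_n(\theta)\le1/c$ and $N_n(\Delta_{\delta_n}^\theta)\ge c$.
\end{enumerate}

\emph{Step 1: the real-valued processes.} Under (F0), inequality (\ref{lower}) shows that $W_n((0,\delta_n])$ does not tend to $0$ in probability. This contradicts (\ref{tight}).

Under (F1), apply (\ref{lower}) to the two halves of the sum defining $\widetilde W_n$, one for each interval. With probability bounded below, $W_n((s_n,t_n])$ and $W_n((t_n,u_n])$ both exceed a positive constant. As $S_n(t_n)$ is tight in $\mathbb{R}$, this contradicts (\ref{tight}).

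Under (F2), $S_n(\theta)$ is tight in $\mathbb{R}$. So (\ref{tight}) and Lemma \ref{pairs} give $W_n^{\otimes2}(\Delta_{\delta_n}^\theta)\to0$ in probability. But this variable dominates $\sum_ie^{-z_i(0)}\hat z_i^{\otimes2}(\Delta_{\delta_n}^\theta)$, whose mean is at least $c/2$. This contradicts (\ref{lower}).

\medskip
\emph{Step 2: a configuration in the sampled forest.} Fix $\lambda$. We claim that under (F1) or (F2), with probability bounded below, there are times $s<t<u\le\theta$ with $u-s\le2\delta_n$ and sample points $v,v'\in B_4$ such that
\begin{equation}\label{config}
v\in\cF_n(s),\quad{\rm dist}(v,\cF_n(t))\ge\tfrac12,\qquad v'\in\cF_n(t),\quad{\rm dist}(v',\cF_n(u))\ge\tfrac12.
\end{equation}
Under (F0), we claim the statement about $v$ alone, with $s=0$ and $t=\delta_n$.

Call a retained individual \emph{$t$-plain} if it has exactly one retained child and the cut time of this child exceeds $t$. This has probability $b_n(t)=R_{n,1}((t,\infty])/\gamma_n$. If $M_n(t)$ is bounded, then $b_n(t)=1-O(1/\gamma_n)$, by (\ref{total}) and Lemma \ref{compare}(i). Let $l=\lfloor\gamma_n\rfloor$. A \emph{$t$-twig} is a line of between $l$ and $2l$ individuals that are $t$-plain, followed by an individual without retained children. The latter carries a sample point. A retained individual starts a $t$-twig with probability
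$$(1+o(1))\frac\lambda{q\gamma_n}\sum_{j=l}^{2l}b_n(t)^j,$$
which is bounded below if $M_n(t)$ is bounded.

Suppose that $M_n(s)$ is bounded and $M_n((s,t])\ge c$. Lemma \ref{compare}(i) gives $b_n(s)-b_n(t)\ge c'/\gamma_n$ for some $c'>0$, so $b_n(s)^l-b_n(t)^l$ is bounded below. This is the probability that a retained progenitor starts a line of $l$ individuals that are all $s$-plain but not all $t$-plain. If the line is followed by an $s$-twig, we obtain a point $v$ as in (\ref{config}). This settles (F0). For (F1), use two retained progenitors, one for each interval. They exist with probability bounded below, as $\varrho\ne\delta_0$.

Under (F2), the sum $\sum_{j<l}b_n(\theta)^jR_{n,2}(\Delta_{\delta_n}^\theta)/\gamma_n$ is bounded below, by Lemma \ref{compare}(i). It is the probability that a retained progenitor starts a line of fewer than $l$ individuals that are $\theta$-plain, followed by one with exactly two retained children, whose cut times $(t,u)$ lie in $\Delta_{\delta_n}^\theta$. Let both children start $\theta$-twigs, and take $s$ slightly less than $t$. This proves the claim.

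\medskip
\emph{Step 3: the forests.} Suppose that $\cX_n$ is tight for $\bT$. Let $P_n$ be the largest number of points in $\cF_n(0)\cap B_5$ with mutual distances at least $1/4$. This is a tight sequence. Apply Lemma \ref{packing} to the balls $B_r$, $4\le r\le5$. On the event (\ref{config}), both $d(\cF_n(s),\cF_n(t))$ and $d(\cF_n(t),\cF_n(u))$ are at least $e^{-5}/(8P_n)$. Under (F0), the same bound holds for $d(\cF_n(0),\cF_n(\delta_n))$. Either conclusion contradicts (\ref{tight}).

Suppose that $\cX_n$ is tight for $\bX$. Then $Y_n(t)=\int_{\cF_n(t)}\phi_4\,d\fm_n$ defines a tight sequence of non-increasing real processes. Let $V_n$ be the measure with $V_n((0,t])=Y_n(0)-Y_n(t)$. Given the forest and its cut times, the event of Step 2 has probability at most $\lambda V_n((0,\delta_n])$ under (F0), and at most $\lambda^2V_n^{\otimes2}(\Delta_{2\delta_n}^\theta)$ otherwise. Both bounds tend to $0$ in probability, by (\ref{tight}) and Lemma \ref{pairs}. This contradicts Step 2. Tightness for $\bTm$ implies tightness for $\bX$.

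\medskip
\emph{Step 4: extraction.} As (F0) and (F1) are excluded, the deterministic case of (\ref{tight}) shows that $(e^{-M_n})$ is relatively compact. Pass to a subsequence with limit $e^{-M}$, and let $\theta_*=\inf\{\theta\colon M(\theta)=\infty\}>0$. For $\theta<\theta_*$, the exclusion of (F0) and (F2) and Lemma \ref{pairs} show that
$$\int e^{-z(0)}\big(z(0)-z(\delta)+w(z,\delta,\theta)^2\big)\Pi_n(dz)\le M_n(\delta)+N_n(\Delta_\delta^\theta)$$
vanishes as $n\to\infty$ and then $\delta\downarrow0$. By (\ref{pin}) and (\ref{tight}), the finite measures $\Pi_n(\,\cdot\,;z(0)>\eps)$ are therefore relatively compact on $\bD([0,\theta_*),[0,\infty))$. A diagonal argument in $\eps$ gives a limit $\Pi$, carried by non-increasing paths, with $\Pi(z(0)\in\cdot)=\pi$.

Discard the paths with $z(0)\le\eps$ from $M_n((s,t])$, let $n\to\infty$, and then let $\eps\downarrow0$. For $s<t$ in a dense subset of $[0,\theta_*)$ containing $0$, we obtain
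$$M((s,t])\ge\int e^{-z(0)}\big(z(s)-z(t)\big)\Pi(dz).$$
Hence $A=M-\int e^{-z(0)}\hat z\,\Pi(dz)$ is a non-negative measure on $(0,\theta_*)$, and (c) holds.
\end{pf}

\subsection{Recovering the characteristics and the proof of Theorem \ref{main}}

\begin{prop}\label{ident}
Assume {\rm(c)}. Given $\psi$ and $\varrho$, each of the limit laws in Proposition \ref{suff} determines $(\theta_*,A,\Pi)$.
\end{prop}
\begin{pf}
Write $(\cF(\theta),\theta\ge0)$ for the limit of the forests. All the limits equal $\partial$ after $\theta_*$. At a time $\theta\in D$, none of them is almost surely $\partial$. This is clear for $e^{S_n}$. In $\bX$ it holds because a retained progenitor starts a $\theta$-twig with probability bounded below, so that $Y_n(\theta)$ does not tend to $0$. In $\bT$, the height $\Gamma(\cF(\theta))$ stochastically dominates $\Gamma(\cF^\lambda(\theta))$, which vanishes with probability $\cL(q)$. Letting $\lambda\to\infty$ gives
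\begin{equation}\label{zero}
\bP\big(\Gamma(\cF(\theta))=0\big)\le\cL(\infty)<1.
\end{equation}
So $\theta_*$ is determined.

It now suffices to recover the function $\Psi$ of (\ref{Psi}), for all $0=\theta_1<\cdots<\theta_p$ in $D$. Indeed, uniqueness of L\'evy measures then gives the finite-dimensional marginals of $\Pi$ outside a countable set of times. These determine $\Pi$, and then (\ref{Psi}) determines $A$. For the limit of $S_n$, the Laplace transform is $e^\Psi$, and we are done.

For the forests we use that $\Psi$ is real analytic on $(0,\infty)$ in each variable separately. We will find $\Psi$ on a set of points $\fa$, itself determined by the limit law, with the following property:
\begin{equation}\label{rich}
\mbox{for each $j\le p$ and each attained $(a_1,\ldots,a_{j-1})$, uncountably many values $a_j$ are attained.}
\end{equation}
The identity theorem, applied in turn to $a_p,a_{p-1},\ldots,a_1$, then determines $\Psi$. Below, $\cT_n(\theta)$ denotes the pruning process with a single progenitor.

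\medskip
\emph{The space $\bX$: total masses.} Let $\sigma\in[0,\infty]$ denote total mass. Take $\lambda_1,\ldots,\lambda_p>\lambda_0$ and put $\Lambda_j=\lambda_1+\cdots+\lambda_j$. Define
$$e^{-u_{n,j}/n}=\bE\exp\Big(-\sum_{i\le j}\lambda_i\sigma(\cT_n(\theta_i))\Big),\qquad a_{n,j}=u_{n,j}-u_{n,j-1}\ge0,\qquad u_{n,0}=0.$$
By Section \ref{secsample} with $\lambda=\Lambda_p$ and $\lambda=\lambda_1$, the $u_{n,j}$ are bounded and $u_{n,1}$ has a positive limit. We claim that
\begin{equation}\label{masses}
g_{\mu_n}(e^{-u_{n,j}/n})=\bE\exp\Big(-\sum_{i\le j}\lambda_i\sigma(\cF_n(\theta_i))\Big)\longrightarrow\bE\exp\Big(-\sum_{i\le j}\lambda_i\sigma(\cF(\theta_i))\Big).
\end{equation}
The convergence holds if $\sigma$ is replaced by the integral of $\phi_r$. On the right, the error of this replacement vanishes as $r\to\infty$, by monotone convergence. On the left, it is at most
$$\bE\Big[e^{-\lambda_1\fm_n(B_r)}\big(1-e^{-\Lambda_p\fm_n(B_r^c)}\big)\Big]\le\frac{\Lambda_p}{\lambda_1}\,\bP(\mbox{the $\lambda_1$-sample is non-empty but misses }B_r).$$
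This vanishes as $n\to\infty$ and then $r\to\infty$, since $\cF^{\lambda_1}$ almost surely has a leaf unless it is trivial. This proves (\ref{masses}).

By (\ref{mun}), it follows that $\fa_n$ converges to a vector $\fa\ne0$ determined by the limit law. Now decompose $\cT_n$ at the progenitor. A child with cut time in $(\theta_j,\theta_{j+1}]$, where $\theta_{p+1}=\infty$, contributes a factor $e^{-u_{n,j}/n}$. Thus
$$e^{-u_{n,p}/n}=e^{-\Lambda_p/(n\gamma_n)}\,\bE\exp\Big(-\frac1n\sum_ja_{n,j}K_n(\theta_j)\Big).$$
By (\ref{Psin}) and (\ref{Psi}), we get $\Psi(\fa)=\Lambda_p$. In the same way, $\Psi(a_1,\ldots,a_j,0,\ldots,0)=\Lambda_j$. So $a_j$, which depends only on $\lambda_1,\ldots,\lambda_j$, is injective as a function of $\lambda_j$. This gives (\ref{rich}), and also covers $\bTm$.

\medskip
\emph{The space $\bT$: heights.} For $\fh\in(0,\infty)^p$, define instead
$$e^{-u_{n,j}(\fh)/n}=\bP\big(\Gamma(\cT_n(\theta_i))\le h_i\mbox{ for all }i\le j\big),\qquad a_{n,j}=u_{n,j}-u_{n,j-1}\ge0.$$
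By (H2), the $u_{n,j}$ are locally bounded, uniformly in $n$, and $u_{n,1}(\fh)\to\eta(h_1)$. Write $\fh+s=(h_1+s,\ldots,h_p+s)$. Decomposing at the progenitor and using (\ref{Psin}), we get
\begin{equation}\label{recursion}
0\le u_{n,p}(\fh)-u_{n,p}(\fh+1/\gamma_n)=n\log\Big(1+\frac{\Psi_n(\fa_n(\fh))}{n\gamma_n}\Big).
\end{equation}
The functions $\Psi_n$ are convex and converge pointwise, so they are uniformly bounded above on bounded sets. The difference in (\ref{recursion}) is therefore $O(1/\gamma_n)$, locally uniformly. The same recursion and bound hold if we constrain the height at only one of the times $\theta_i$. With (\ref{mun}), this shows that $\Gamma(\cF(\theta_i))$ has no atoms in $(0,\infty)$. Consequently $u_{n,j}\to u_j$ pointwise, where $u_j$ is the continuous function given by
$$\cL(u_j(\fh))=\bP\big(\Gamma(\cF(\theta_i))\le h_i\mbox{ for all }i\le j\big).$$
Put $a_j=u_j-u_{j-1}$. Multiply (\ref{recursion}) by $\gamma_n$, integrate along the diagonal direction, and use (\ref{Psi}) and dominated convergence. This gives
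$$u_p(\fh)-u_p(\fh+t)=\int_0^t\Psi(\fa(\fh+s))\,ds,\qquad t>0.$$
Hence the limit law determines both $\fa(\fh)$ and $\Psi(\fa(\fh))$. Finally, $a_j$ depends only on $h_1,\ldots,h_j$, is continuous, and tends to $\infty$ as $h_j\downarrow0$, by (\ref{zero}). This gives (\ref{rich}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Proposition \ref{suff}, (c) implies the other statements. Conversely, any one of them implies tightness. By Proposition \ref{compact}, every subsequence then has a further subsequence satisfying (c). By Proposition \ref{ident}, the characteristics are the same for all these subsequences. So (c) holds for the whole sequence.
\end{pf}

\subsection{Pruning of L\'evy forests and the proof of Theorem \ref{class}}\label{seclimits}

Let $\cF$ be a $(\psi;\varrho)$-L\'evy forest, with $\psi$ satisfying Grey's condition. Its $h$-erasure $\cF^{[h]}$ consists of the root and all points with a descendant at distance $h$. The width of a point is the limit, as $h\downarrow0$, of its degree in $\cF^{[h]}$ divided by $\eta(h)$. We use the following facts from \cite[Definition 12 and Corollary 15]{HW}, where $q=\eta(h)$ and $\lambda=\psi(q)$.
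\begin{enumerate}
\item[(L1)] As an element of $\bT$, the forest $\cF^{[h]}$ has the law of $\cF^\lambda$.
\item[(L2)] Given $\cF^{[h]}$, a branch point of $\cF^{[h]}$ with $k$ children has a width with law
$$\big(2\beta1_{\{k=2\}}\delta_0(dx)+x^ke^{-qx}\pi(dx)\big)\big/|\psi^{(k)}(q)|.$$
The other points $v\ne\rho$ of $\cF^{[h]}$ with positive width $x$ form a Poisson measure with intensity $\ell(dv)\,xe^{-qx}\pi(dx)$. These ingredients are conditionally independent.
\end{enumerate}

\begin{pf}[Proof of Theorem \ref{class}]
(i) This is contained in Propositions \ref{suff} and \ref{ident}.

(ii) Fix $\eps>0$ with $\pi(\{\eps\})=0$. Let $A^\eps$ be the restriction of $A$ to $(0,\theta_\eps]$, where $\theta_\eps<\theta_*$ and $\theta_\eps\uparrow\theta_*$ as $\eps\downarrow0$. We define a rule, for large $n$, in three parts.
\begin{itemize}
\item If $K_n(0)\le\eps n$, the children get independent cut times with law $A^\eps/\gamma_n$, the remaining probability being put at $\infty$.
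\item By (\ref{pin}), we can couple $K_n(0)$, conditioned to exceed $\eps n$, with $z\sim\Pi(\,\cdot\mid z(0)>\eps)$ so that $K_n(0)/n-z(0)\to0$ in probability. For these families put $K_n(\theta)=\lceil K_n(0)z(\theta)/z(0)\rceil$, $\theta<\theta_*$. If $\pi((\eps,\infty))=0$, leave them uncut before $\theta_*$.
\item In all cases, put $K_n(\theta)=0$ for $\theta\ge\theta_*$.
\end{itemize}
For the large families, $K_n/n-z\to0$ uniformly on $[0,\theta_*)$, in probability. So $\Pi_n\to\Pi$ on $\{z(0)>\eps\}$. By (\ref{pin}) and (\ref{psin}), we have $\bE[K_n(0)e^{-K_n(0)/n};K_n(0)\le\eps n]\to1$. Hence $M_n(\theta_*)\to\infty$ if $\theta_*<\infty$, and uniformly in $\theta<\theta_*$,
$$M_n(\theta)\to M^\eps(\theta):=A^\eps((0,\theta])+\int_{\{z(0)>\eps\}}e^{-z(0)}\big(z(0)-z(\theta)\big)\Pi(dz).$$
Set $M^\eps=\infty$ from $\theta_*$ onwards. As $\eps\downarrow0$, the measures $M^\eps$ increase to $M$ on $(0,\theta_*)$, so $e^{-M^\eps}\to e^{-M}$ locally uniformly on $[0,\infty)$. Letting $\eps=\eps_n$ tend to $0$ slowly enough gives (c).

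(iii) Prune $\cF$ as described and intersect with $\cF^{[h]}$, for $h$ small. At a point of width $x$ and path $z$ with $k$ children in $\cF^{[h]}$, the cut times of these children have law $(\hat z/x)^{\otimes k}$. The factor $x^{-k}$ cancels the factor $x^k$ in (L2), also when $k=1$. So the cuts on $\cF^{[h]}$ are governed by the measures (\ref{R}). By (L1), the intersected process has the law of $(\cF^\lambda(\theta),\theta<\theta_*)$ with $\lambda=\psi(\eta(h))$.

At all times and in every ball, this process is within Hausdorff distance $h$ of the full one. The latter is therefore cadlag on $[0,\theta_*)$, and letting $h\downarrow0$ shows that its finite-dimensional laws are given by (\ref{fdd}). From $\theta_*$ onwards, both it and the limit in (d) are trivial.
\end{pf}

\begin{rem}\rm
If also $\psi'(0+)>-\infty$, then $\cF$ has a mass measure $\fm$ of full support, and (L1) and (L2) hold for the subforest spanned by a Poisson sample of intensity $\lambda\fm$; see \cite[Sections 5.2 and 5.4]{DuWi07}. The last argument, applied to these subforests, and the law of large numbers then show that the limits in (b) and (e) carry the restrictions of $\fm$. In general, these limits are specified by (\ref{R}) and (\ref{fdd}).
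\end{rem}

\section{Applications}\label{secappl}

\subsection{Pruning at edges and at branch points}

If $e^{-M}$ is continuous, the first part of (c) reduces to pointwise convergence of $M_n$, by monotonicity.

\begin{ex}\label{exAD}\rm
For pruning at branch points at rates $(k-1)/n$, (\ref{psin}) gives
\begin{align*}
M_n(\theta)&=e^{-1/n}\gamma_n\big(g_n'(e^{-1/n})-g_n'(e^{-(1+\theta)/n})\big)\\
&\longrightarrow\psi'(1+\theta)-\psi'(1)=2\beta\theta+\int xe^{-x}(1-e^{-\theta x})\pi(dx).
\end{align*}
By (\ref{pin}), $\Pi_n$ converges to the measure $\Pi$ under which $z=x1_{[0,E/x)}$, where $x$ has intensity $\pi$ and $E$ is an independent standard exponential variable. So (c) holds with $\theta_*=\infty$ and $A(dt)=2\beta\,dt$. The limit is the Abraham-Delmas process.

For pruning at edges at rate $1/\gamma_n$, we have
$$M_n(\theta)=\gamma_n(1-e^{-\theta/\gamma_n})\,\bE\big[K_n(0)e^{-K_n(0)/n}\big]\to\theta.$$
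Here $\Pi$ is carried by constant paths and $A(dt)=dt$, which gives the Aldous-Pitman process. The same holds for any dependence between siblings, as long as each cut time is exponential with rate $1/\gamma_n$ given the family size. In \cite{HW} the progenitors are also cut at this rate. With probability tending to one, this does not affect $\cX_n^\lambda$ on a bounded time interval, and the proof of Proposition \ref{approx} is unchanged.

We thus recover Theorem \ref{thmHW} in the stronger topology of $\bTm$, and obtain its analogue in $\bX$ under (H1) alone.
\end{ex}

When siblings are cut together, the criterion simplifies. This covers the $H$-pruning processes of \cite{HW}, with arbitrary pruning time distributions, atoms included.

\begin{cor}
Suppose that all children of an individual share one cut time, whose law may depend arbitrarily on $n$ and on their number. Then the statements of Theorem \ref{main} hold if and only if $e^{-M_n}$ converges in $\bD([0,\infty),[0,1])$ and $S_n(\theta)$ converges in distribution in $[-\infty,\infty)$ for each $\theta$ outside a countable set.
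\end{cor}
\begin{pf}
Necessity follows from (a) and (c). For sufficiency, note that $N_n(\Delta_\delta^\theta)=0$. So Step 4 in the proof of Proposition \ref{compact} yields (c) along a further subsequence of any subsequence. The limit $\Pi$ is carried by paths with values in $\{z(0),0\}$. It is therefore determined by the measures $\Pi(z(\theta)\in\cdot)$ on $(0,\infty)$, which are the L\'evy measures of the limits of $S_n(\theta)$. Then $M$ determines $A$.
\end{pf}

\subsection{Partial pruning of branch points}

\begin{ex}[Erosion]\rm
Cut each child in a family of size $k$ at rate $(k-1)/n$, independently of its siblings. Then $M_n$ is the same as for pruning at branch points. By the Glivenko-Cantelli theorem, (c) holds with $A(dt)=2\beta\,dt$ and with $\Pi$ the image of $\pi$ under $x\mapsto(xe^{-x\theta},\theta\ge0)$. In the limit, infinite branch points lose their subtrees gradually. If $\pi\ne0$, Theorem \ref{class}(i) shows that this process differs in law from every limit in which branch points are kept or cut as a whole. In particular, the cutting rates of the individual edges do not determine the limit.
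\end{ex}

\begin{ex}[Failure of tightness]\rm
In pruning at branch points, delay the cut of each child by an independent uniform time in $(0,1/n)$. By Lemma \ref{compare}(ii) and Proposition \ref{approx}, the finite-dimensional distributions have the same limits as in Example \ref{exAD}. However, a macroscopic family now disappears within time $1/n$, through jumps of $K_n/n$ of size $1/n$. If $\pi\ne0$, the second part of (c) therefore fails, and $\cX_n$ does not converge in the Skorohod sense for any of the three topologies.
\end{ex}

\end{document}
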